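\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\def\bR{\mathbb{R}}
\def\bM{\mathbb{M}}
\def\cA{\mathcal{A}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cM{\mathcal{M}}
\def\ep{\varepsilon}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title[The optimal range of exponents]{Parabolic equations with variably partially BMO coefficients: the optimal range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study nondivergence form parabolic equations whose leading coefficients are all merely measurable in time and in one spatial direction. The direction may change from one small cylinder to another, and the layers may be moving Lipschitz graphs with small constant. Suppose that the normal component of the coefficient matrix is a function of time, times a function of the normal variable, times a factor in $[\kappa,\kappa^{-1}]$. We show that the equation is solvable in $W^{1,2}_p$ for $2/(1+\kappa)<p<2/(1-\kappa)$. This range is optimal for every $\kappa$ and in every dimension. For $\kappa=1$ the result extends theorems of Dong. In one space dimension it closes the gap left by Dong and Li and gives the optimal exponent in the Alexandrov maximum principle.
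\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq}
Pu-\lambda u=f,\qquad Pu=-u_t+a^{ij}D_{ij}u+b^jD_ju+cu,
\end{equation}
in the whole space, with bounded coefficients and a uniformly elliptic matrix $a=(a^{ij})$. We determine the exponents $p$ for which \eqref{eq} is solvable in $W^{1,2}_p$ when no entry of $a$ has any regularity in time or in one spatial direction.

For VMO coefficients every $p\in(1,\infty)$ is allowed \cite{CFL,BC}, and Krylov \cite{Kr07a,Kr07b} showed that regularity in $t$ is then unnecessary. Kim and Krylov \cite{KK1,KK2} admitted coefficients measurable in $x^1$ when $p>2$, and in $(t,x^1)$ when $p=2$. For elliptic equations and $p>2$, Krylov \cite{Kr09} let the bad direction vary. Our starting point is the theorem of Dong \cite{Do08}. It gives solvability of \eqref{eq} for all $p\in(1,\infty)$ if in each small cylinder $a$ is close in the mean to a matrix $\bar a(\psi^1(x))$, where $\psi$ is a $C^{1,1}$ diffeomorphism depending on the cylinder. For a fixed direction, Dong \cite{Do12} later allowed dependence on $(t,x^1)$ in all entries but $a^{11}$, which must be essentially a function of $t$ alone or of $x^1$ alone. Further developments are surveyed in \cite{Do20}.

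Without a restriction on $a^{11}$, the admissible range of $p$ has been unknown even for $u_t=a(t,x)u_{xx}+f$ on the line, where $\kappa\le a\le\kappa^{-1}$. Krylov \cite{Kr16} proved solvability for $p$ near $2$ and found counterexamples for each $p\notin[3/2,3]$, with $\kappa$ depending on $p$. Recently Dong and Li \cite{DL} proved solvability for $|p-2|<c\kappa$, with a small absolute constant $c$, and showed that the estimate fails at $p=2/(1\pm\kappa)$. They left open the true endpoints, as well as the optimal exponent in the Alexandrov maximum principle. For elliptic equations in the plane such questions were settled through quasiconformal mappings and convex integration \cite{As,AIM,AFS}.

We show that the exponents of Dong and Li are the true endpoints, and that they remain so in every dimension and for variable directions (Theorem \ref{main}). Moreover, $\kappa$ need not be the ellipticity constant. It only measures how far the normal component of the matrix is from a product of a function of time and a function of the normal variable. The case $\kappa=1$ therefore gives all $p\in(1,\infty)$, and it contains the main theorem of \cite{Do08} and Theorems 2.2 and 2.3 of \cite{Do12}. We also replace the stationary $C^{1,1}$ layers of \cite{Kr09,Do08} by graphs that are Lipschitz in space and $\frac12$-H\"older in time, with small constant. Weights, mixed norms and the hierarchical coefficients of \cite{Do12} are not considered here.

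The proof has three main parts. The first is a sharp inequality between $u_t$ and $u_{xx}$ in one dimension (Theorem \ref{oned}). Its model is Guerra's proof \cite{Gu} that the Burkholder function is quasiconvex on planar Hessians, which builds on \v Sver\'ak \cite{Sv}. (The full elliptic conjecture has since been proved in \cite{Ag}; we do not use this.) As in \cite{Gu}, we compare two functions $v_0\pm u$ through the area formula and the Jordan curve theorem. The parabolic setting needs a different count. The gradient map is replaced by the map from the Krylov--Tso maximum principle \cite{Ts}, and saddle points are replaced by the points where a closed level curve ends in time. These points are determined by the past, which matters because $v_0$ lies above its tangent lines only in the past.

The second part passes from one dimension to many with no loss in $p$. It combines a Fourier-side comparison in the spirit of \cite{KK2} with an operator-valued multiplier theorem. The third part handles curved layers. They cannot be flattened in the equation, because the change of variables has no second derivatives. We show instead that this change of variables almost commutes with the parabolic Riesz transforms.

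The results are stated in Section \ref{s2}. Sections \ref{s3}, \ref{s4} and \ref{s5} contain the three parts just described. Theorem \ref{main} is proved in Section \ref{s6}, and its optimality in Section \ref{s7}.

\section{Notation and main results}\label{s2}

Let $d\ge1$. We write $x=(x^1,x')\in\bR^d$, $z=(t,x)$ and $|z|=|t|^{1/2}+|x|$. Our cylinders are centered: $Q_r(t,x)=(t-r^2,t+r^2)\times B_r(x)$. The average of $f$ over $Q$ is $(f)_Q$, and $\bM f(z)$ is the supremum of $(|f|)_Q$ over the cylinders containing $z$. We set $\bR^{d+1}_T=(-\infty,T)\times\bR^d$. The space $W^{1,2}_p$ consists of the functions $u$ with $u,u_t,Du,D^2u\in L_p$. Unless a domain is indicated, $\|\cdot\|_p$ is the $L_p$ norm over the whole space. Functions are real unless they arise from a Fourier transform or a complex exponential.

The coefficients are measurable, $a$ is symmetric, and for some $K\ge0$ and $\delta\in(0,1]$,
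\begin{equation}\label{ell}
\delta|\xi|^2\le a^{ij}\xi^i\xi^j\le\delta^{-1}|\xi|^2
\end{equation}
and $|b^j|,|c|\le K$. For $\kappa\in(0,1]$ put
$$
I_\kappa=\Big\{p\in(1,\infty):\Big|1-\frac2p\Big|<\kappa\Big\}=\Big(\frac2{1+\kappa},\frac2{1-\kappa}\Big).
$$

Given a unit vector $\nu\in\bR^d$, let $\cA_\kappa(\nu)$ be the class of Borel symmetric matrices $\bar a(t,s)$, $(t,s)\in\bR^2$, that satisfy \eqref{ell} and
\begin{equation}\label{prod}
\kappa\,\alpha(t)\beta(s)\le\bar a^{ij}(t,s)\nu^i\nu^j\le\kappa^{-1}\alpha(t)\beta(s)
\end{equation}
for some Borel functions $\alpha,\beta:\bR\to[\delta,\delta^{-1}]$. When $\kappa=\delta$, condition \eqref{prod} holds automatically. Let $\cH_\gamma$ be the class of functions $h$ on $\bR^{d+1}$ with $|h(z)-h(z')|\le\gamma|z-z'|$.

\begin{assumption}[$\kappa,\gamma$]\label{ass}
There is $R_0\in(0,\infty]$ with the following property. To each cylinder $Q$ of radius smaller than $R_0$ correspond a unit vector $\nu$, a matrix $\bar a\in\cA_\kappa(\nu)$ and a function $h\in\cH_\gamma$ such that
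$$
\int_Q\big|a(t,x)-\bar a\big(t,\nu\cdot x+h(t,x)\big)\big|\,dx\,dt\le\gamma|Q|.
$$
\end{assumption}

Here is our main theorem.

\begin{theorem}\label{main}
Let $\kappa\in(0,1]$ and $p\in I_\kappa$. There are $\gamma,N>0$ depending only on $d,\delta,\kappa,p$, and $\lambda_0\ge0$ depending in addition on $K$ and $R_0$, such that Assumption \ref{ass} $(\kappa,\gamma)$ implies the following for every $T\in(-\infty,\infty]$.

i) If $\lambda\ge\lambda_0$ and $u\in W^{1,2}_p(\bR^{d+1}_T)$, then, with all norms taken over $\bR^{d+1}_T$,
\begin{equation}\label{est}
\lambda\|u\|_p+\sqrt\lambda\|Du\|_p+\|D^2u\|_p+\|u_t\|_p\le N\|Pu-\lambda u\|_p.
\end{equation}

ii) If $\lambda>\lambda_0$ and $f\in L_p(\bR^{d+1}_T)$, then \eqref{eq} has exactly one solution in $W^{1,2}_p(\bR^{d+1}_T)$.

iii) If $R_0=\infty$ and $b^j=c=0$, one can take $\lambda_0=0$.
\end{theorem}

No exponent can be added to $I_\kappa$. For $d=1$ and $p=2/(1\pm\kappa)$ the failure of the estimate is due to Dong and Li \cite{DL}. For completeness we include a short proof of the following version.

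\begin{theorem}\label{sharp}
Let $d\ge1$, $\kappa\in(0,1)$ and $p\in(1,\infty)\setminus I_\kappa$. There is a Borel function $\theta:\bR^2\to[\kappa,\kappa^{-1}]$ such that, for $P=-\partial_t+\theta(t,x^1)D_1^2+\Delta_{x'}$, estimate \eqref{est} fails on $C_0^\infty(\bR^{d+1})$ for every $\lambda\ge0$ and every $N$.
\end{theorem}

The interval $I_\kappa$ comes from the next theorem, in which $L_{p,1}$ and $L_{p,\infty}$ are Lorentz spaces.

\begin{theorem}\label{oned}
Let $\alpha,\beta:\bR\to[\delta,\delta^{-1}]$ be measurable and $u\in C_0^\infty(\bR^2)$. Put
$$
X=\frac{u_t}{\alpha(t)},\quad Y=\beta(x)u_{xx},\quad M=\max(|X|,|Y|),\quad dm=\frac{\alpha(t)}{\beta(x)}\,dx\,dt,
$$
and let $F=X-\theta Y$, where $\theta:\bR^2\to[\kappa,\kappa^{-1}]$ is measurable.

i) For every $p\in(1,\infty)$,
$$
\Big|\int_{\{M>0\}} M^{p-2}XY\,dm\Big|\le\Big|1-\frac2p\Big|\int M^p\,dm.
$$

ii) If $p\in I_\kappa$, then $\kappa\big(\kappa-|1-2/p|\big)\|M\|_{L_p(m)}\le\|F\|_{L_p(m)}$.

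iii) If $\kappa<1$ and $p=2/(1\pm\kappa)$, then $\|M\|_{L_{p,\infty}(m)}\le N(\kappa)\|F\|_{L_{p,1}(m)}$.
\end{theorem}

\begin{corollary}\label{abp}
Let $\kappa\in(0,1)$, $p\in(1,\infty)$ and $Q=(-1,0)\times(-1,1)$, and let $\partial'Q$ be the parabolic boundary of $Q$. The inequality
$$
\sup_Qu\le\sup_{\partial'Q}u_++N(\kappa,p)\|(u_t-au_{xx})_+\|_{L_p(Q)}
$$
holds for all measurable $a:Q\to[\kappa,\kappa^{-1}]$ and all $u\in W^{1,2}_p(Q)\cap C(\bar Q)$ if and only if $p>\max\{3/2,\,2/(1+\kappa)\}$.
\end{corollary}

For elliptic equations we gain in the regularity of the layers.

\begin{corollary}
Let $p\in(1,\infty)$. Suppose that the coefficients are independent of $t$ and that Assumption \ref{ass} $(1,\gamma)$ holds with $\bar a$ independent of $t$ and with $\gamma$ from Theorem \ref{main}. Then $a^{ij}D_{ij}+b^jD_j+c-\lambda$ is an isomorphism from $W^2_p(\bR^d)$ onto $L_p(\bR^d)$ for $\lambda>\lambda_0$.
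\end{corollary}

\begin{proof}
Applying \eqref{est} to $\zeta(t/L)u(x)$, where $\zeta\in C_0^\infty(\bR)$, and letting $L\to\infty$ gives the a priori estimate. The matrices $(1-\tau)a+\tau I$ satisfy the same hypothesis, so the method of continuity applies.
\end{proof}

Let us see why Theorem \ref{main} contains the main theorem of \cite{Do08}. Consider a matrix $\bar a(\psi^1(x))$, where $|D\psi^1|\ge\delta$ and $D\psi^1$ has a modulus of continuity $\omega$. On $B_r(x_0)$ put $\ell=|D\psi^1(x_0)|$, $\nu=D\psi^1(x_0)/\ell$ and $h=\psi^1/\ell-\nu\cdot x$. Then $h$ extends to an element of $\cH_{\omega(r)/\delta}$, and $\bar a(\ell s)$ belongs to $\cA_1(\nu)$ with $\alpha=1$. So the hypothesis of \cite{Do08} implies Assumption \ref{ass} $(1,N(d)\gamma)$ with a smaller $R_0$, and a uniform $C^1$ modulus would do in place of the $C^{1,1}$ bound.

Here are two further examples. A moving laminate $\bar a(x^1+h(t))$ is allowed for a given $p\in(1,\infty)$ if the $C^{1/2}$ seminorm of $h$ is small. An arbitrary measurable matrix $a(t,x^1)$ is allowed whenever
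$$
|1-2/p|<\big(\inf a^{11}/\sup a^{11}\big)^{1/2}.
$$

\section{Equations in one space dimension}\label{s3}

We use the notation of Theorem \ref{oned} and put $Z=XY/M$, with $Z=0$ where $M=0$. Thus $|Z|=\min(|X|,|Y|)$ and $M\mp Z=|X\mp Y|$. The theorem will follow from one inequality at each level.

\begin{theorem}\label{level}
For every $s>0$,
\begin{equation}\label{lev}
\Big|\int(M-s)_+Z\,dm\Big|\le s\int(M-s)_+\,dm.
\end{equation}
\end{theorem}

By mollification and dominated convergence we may assume that $\alpha$ and $\beta$ are smooth. Let
$$
v_0(t,x)=B(x)-A(t),\qquad A'=\alpha,\quad B''=1/\beta.
$$
Let $v$ be a smooth function equal to $v_0$ outside a compact set. For two signs $\sigma,\tau$, let $E_{\sigma\tau}(v)$ be the open set where $v_t$ has sign $\sigma$ and $v_{xx}$ has sign $\tau$. All these sets except $E_{-+}$ are bounded. The map
$$
\Phi=(v_x,\,v-xv_x)\qquad\text{satisfies}\qquad|\det D\Phi|=|v_tv_{xx}|.
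$$
For $\ell=(\ell_1,\ell_0)\in\bR^2$ put $g_\ell=v-\ell_1x-\ell_0$. Then $\Phi^{-1}(\ell)=\{g_\ell=\partial_xg_\ell=0\}$.

Suppose that $\ell$ is a regular value of $\Phi$. Then $\nabla g_\ell\ne0$ on $\{g_\ell=0\}$, so this set is a smooth one-dimensional manifold. Its intersection with any half-plane $\{t\le T\}$ is compact. For large $T$, its intersection with $\{t\ge T\}$ consists of two graphs $x=x_\pm(t)$, on which $\partial_xg_\ell\ne0$. Hence it consists of finitely many Jordan curves and one unbounded curve, and $\Phi^{-1}(\ell)$ is finite.

Call $z$ \emph{regular for $v$} if $\Phi(z)$ is a regular value. The critical set of $\Phi$ is compact, so the regular points form an open set. By Sard's theorem and the inverse function theorem, almost every point with $v_tv_{xx}\neq0$ is regular. For regular $z$, let $\Gamma(z)$ be the component of $\{g_{\Phi(z)}=0\}$ through $z$. Writing $z_0=(t_0,x_0)$, define
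\begin{align*}
\Sigma_+(v)&=\big\{z_0\in E_{++}\text{ regular}:\ \Gamma(z_0)\setminus\{z_0\}\subset\{t<t_0\}\big\},\\
\Sigma_-(v)&=\big\{z_0\in E_{--}\text{ regular}:\ \Gamma(z_0)\subset\{t\le t_0\}\big\}.
\end{align*}
In both cases $\Gamma(z_0)$ is a Jordan curve.

These sets are Borel. Indeed, by the implicit function theorem, the regular points $z$ with compact $\Gamma(z)$ form an open set, on which $\Gamma(z)$ varies smoothly. Thus $\Sigma_-$ is relatively closed in an open set. The set $\Sigma_+$ is open, since at its points $t|_\Gamma$ has a unique and nondegenerate maximum.

\begin{lemma}\label{count}
Let $\Omega(v)=E_{+-}\cup(E_{++}\setminus\Sigma_+)\cup\Sigma_-$. Then $\int_{\Omega(v)}v_tv_{xx}\,dx\,dt\ge0$.
\end{lemma}

\begin{proof}
Fix a regular value $\ell$, write $g=g_\ell$, and let $\Gamma$ be a component of $\{g=0\}$. For a set $E$, let $n(E)$ be the number of points of $E\cap\Gamma\cap\Phi^{-1}(\ell)$. Put $e=1$ if $\Gamma$ is a Jordan curve with $g<0$ along its inner side. Put $e=-1$ if it is a Jordan curve with $g>0$ along its inner side, and $e=0$ if it is unbounded. We claim that
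\begin{equation}\label{deg}
n(E_{++})-n(E_{+-})=e.
\end{equation}

Orient $\Gamma$ in the $(t,x)$-plane so that $\{g<0\}$ is on its left. If $\Gamma$ is a Jordan curve, the theorem of turning tangents says that $(g_t,g_x)/|\nabla g|:\Gamma\to S^1$ has degree $e$. This map equals $(1,0)$ exactly where $g_x=0$ and $g_t>0$. At such a point the derivative of its argument along $\Gamma$ is $g_{xx}/g_t$. Counting these points with signs gives \eqref{deg}.

If $\Gamma$ is unbounded, modify $A$ for very large $t$ so that $A'$ changes sign once and $A\to-\infty$. The two ends of $\Gamma$ are then joined, and we obtain a Jordan curve with $g<0$ along its inner side. The added arc has exactly one point with $g_x=0$, and $g_t,g_{xx}>0$ there. By the previous case $n(E_{++})+1-n(E_{+-})=1$, which is \eqref{deg}.

Now suppose that $\Gamma$ is a Jordan curve and consider a point where $t|_\Gamma$ is largest. There $g_x=0$, and $g_t$ and $g_{xx}$ have the same sign. This sign is $e$, because the interior of $\Gamma$ lies on the side of smaller $t$. It follows that $n(\Sigma_+)\le1$ if $e=1$, that $n(\Sigma_+)=0$ if $e\le0$, and that $n(\Sigma_-)\ge1$ if $e=-1$. In all three cases \eqref{deg} gives
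$$
n(E_{+-})\le n(E_{++}\setminus\Sigma_+)+n(\Sigma_-).
$$
Sum over $\Gamma$, integrate in $\ell$, and apply the area formula to $\Phi$.
\end{proof}

\begin{lemma}\label{nest}
Let $v^\pm=v_0\pm u$. If $z_0\in\Sigma_-(v^-)\cap E_{++}(v^+)$ is regular for $v^+$, then $z_0\in\Sigma_+(v^+)$.
\end{lemma}

\begin{proof}
Let $g^\pm=v^\pm-v^\pm(z_0)-v^\pm_x(z_0)(x-x_0)$, and let $\Gamma^\pm$ be the component of $\{g^\pm=0\}$ through $z_0$. Since $A$ is strictly increasing and $B$ is strictly convex,
\begin{equation}\label{past}
g^++g^->0\quad\text{in }\{t\le t_0\}\setminus\{z_0\}.
\end{equation}
The Jordan curve $\Gamma^-$ lies in $\{t\le t_0\}$. Hence its interior $D$ lies in $\{t<t_0\}$, and $\Gamma^+\cap\Gamma^-=\{z_0\}$ by \eqref{past}. As $g^-_t(z_0)<0$, the sets $D$ and $\{g^->0\}$ coincide near $z_0$.

Near $z_0$ the curve $\Gamma^+$ is a graph $t=\tau(x)$ with $\tau'(x_0)=0$ and $\tau''(x_0)=-v^+_{xx}/v^+_t<0$. By \eqref{past}, the points of $\Gamma^+\setminus\{z_0\}$ near $z_0$ satisfy $g^->0$, and so lie in $D$. Every component of $\Gamma^+\setminus\{z_0\}$ contains such points and does not meet $\partial D$. Therefore $\Gamma^+\setminus\{z_0\}\subset D\subset\{t<t_0\}$.
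\end{proof}

\begin{proof}[Proof of Theorem \ref{level}]
Dividing $u$ by $s$, we may take $s=1$. Reversing time in $u$ and $\alpha$ changes the sign of $Z$. So it is enough to show that
\begin{equation}\label{goal}
\int(M-1)_+(Z+1)\,dm\ge0.
\end{equation}
We have $v^\pm_t=\alpha(\pm X-1)$ and $v^\pm_{xx}=(1\pm Y)/\beta$. Hence $v_t^\pm v_{xx}^\pm\,dx\,dt=J^\pm\,dm$, where
$$
J^\pm=XY-1\pm(X-Y),\qquad\max(J^+,J^-)=(M-1)(Z+1).
$$
Moreover,
$$
\Omega(v^+)\subset\{X>1\}\cup\{Y<-1\},\qquad\Omega(v^-)\subset\{X<-1\}\cup\{Y>1\}.
$$
Both sets thus lie in $\{M>1\}$, and at a common point either $X,Y>1$ or $X,Y<-1$. A common point of the first kind lies in $\Sigma_-(v^-)$ and in $E_{++}(v^+)\setminus\Sigma_+(v^+)$. By Lemma \ref{nest} such points form a null set. Replacing $u$ by $-u$ handles the second kind. So $\Omega(v^+)$ and $\Omega(v^-)$ are disjoint up to a null set.

The integrand in \eqref{goal} is negative only where $Z<-1$. This is the set $E_{+-}(v^+)\cup E_{+-}(v^-)$, which lies in $\Omega(v^+)\cup\Omega(v^-)$. Consequently
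$$
(M-1)_+(Z+1)\ge1_{\Omega(v^+)}J^++1_{\Omega(v^-)}J^-\quad\text{a.e.},
$$
and Lemma \ref{count} yields \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oned}]
i) We integrate over the levels, as in \cite{BM}. Integration by parts gives $\int MZ\,dm=\int u_tu_{xx}\,dx\,dt=0$, which is the case $p=2$. It also turns \eqref{lev} into
\begin{equation}\label{lev2}
\Big|\int\min(M,s)Z\,dm\Big|\le s\int(M-s)_+\,dm.
\end{equation}
Integrate \eqref{lev} if $p>2$, and \eqref{lev2} if $p<2$, against $s^{p-3}\,ds$ over $(0,\infty)$. In both cases
$$
\frac1{(p-1)|p-2|}\Big|\int M^{p-1}Z\,dm\Big|\le\frac1{p(p-1)}\int M^p\,dm.
$$

ii) If $M=|Y|$, then $Z=X\operatorname{sgn}Y\ge\theta M-|F|$. If $M=|X|$, then $Z=Y\operatorname{sgn}X\ge(M-|F|)/\theta$. In either case
\begin{equation}\label{cone}
Z\ge\kappa M-|F|/\kappa.
\end{equation}
With i) this gives $\kappa(\kappa-|1-2/p|)\int M^p\,dm\le\int M^{p-1}|F|\,dm$. Now use H\"older's inequality.

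iii) First let $\kappa=1-2/p$. By \eqref{lev} and \eqref{cone},
$$
\frac d{ds}\Big[s^{p-2}\!\int(M-s)_+^2\,dm\Big]=ps^{p-3}\!\int(M-s)_+(\kappa M-s)\,dm\le\frac p\kappa s^{p-3}\!\int(M-s)_+|F|\,dm.
$$
We integrate this over $(0,\sigma)$. If instead $\kappa=2/p-1$, then \eqref{lev2} and \eqref{cone} give
\begin{align*}
-\frac d{ds}\Big[s^{p-2}\!\int\big(M^2-(M-s)_+^2\big)\,dm\Big]&=ps^{p-3}\!\int\big(\kappa M\min(M,s)-s(M-s)_+\big)\,dm\\
&\le\frac p\kappa s^{p-3}\!\int\min(M,s)|F|\,dm,
\end{align*}
and we integrate over $(\sigma,\infty)$. In both cases, for every $\sigma>0$,
$$
\sigma^pm\{M>2\sigma\}\le N\int M^{p-1}|F|\,dm\le N\|M\|_{L_{p,\infty}(m)}^{p-1}\|F\|_{L_{p,1}(m)}.
$$
Taking the supremum over $\sigma$ finishes the proof.
\end{proof}

\begin{remark}
Let $p^*=\max(p,p/(p-1))$. Burkholder \cite{Bu} showed that for $\xi,\eta\ge0$,
$$
\eta^p-(p^*-1)^p\xi^p\le p(1-1/p^*)^{p-1}\big(\eta-(p^*-1)\xi\big)(\xi+\eta)^{p-1}.
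$$
Take $\alpha=\beta=1$, $\xi=M-Z$ and $\eta=M+Z$. By Theorem \ref{oned} i) the right-hand side has nonpositive integral. Hence
$$
\|u_t+u_{xx}\|_p\le(p^*-1)\|u_t-u_{xx}\|_p,
$$
a parabolic counterpart of the bound for the Beurling--Ahlfors transform in \cite{Ag}.
\end{remark}

\section{Coefficients depending on time and one spatial variable}\label{s4}

\begin{theorem}\label{flat}
Let $a\in\cA_\kappa(e_1)$, $p\in I_\kappa$ and $P_0=-\partial_t+a^{ij}(t,x^1)D_{ij}$. Then for $u\in C_0^\infty(\bR^{d+1})$,
$$
\|u_t\|_p+\|D^2u\|_p\le N(d,\delta,\kappa,p)\|P_0u\|_p.
$$
\end{theorem}

For $d=1$ this is Theorem \ref{oned} ii) with $\theta=a^{11}/(\alpha\beta)$. Convolution with a product mollifier preserves \eqref{prod}. We may therefore assume that $a,\alpha,\beta$ are smooth with bounded derivatives. No constant $N$ below depends on these derivatives.

Fix $T>0$ and let $\Pi=(0,T)\times\bR$. For $\mu\ge0$ and $f\in L_p(\Pi)$, let $G_\mu f\in W^{1,2}_p(\Pi)$ be the solution of
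$$
w_t-a^{11}D_1^2w+\mu w=f,\qquad w(0,\cdot)=0.
$$
It exists by the classical theory. The operator $G_\mu$ preserves positivity, and $G_\mu f=e^{-\mu t}G_0(e^{\mu t}f)$.

\begin{lemma}\label{strip}
$\|\partial_tG_0f\|_{L_p(\Pi)}+\|D_1^2G_0f\|_{L_p(\Pi)}\le N(\delta,\kappa,p)\|f\|_{L_p(\Pi)}$.
\end{lemma}

\begin{proof}
Take $f\in C_0^\infty(\Pi)$. Extend $w=G_0f$ by zero to $t<0$, and to $t>T$ by solving $w_t=\alpha\beta D_1^2w$. For $t>T$, integration by parts shows that $\int|w|^p\beta^{-1}\,dx^1$ does not increase. Theorem \ref{oned} ii) extends to $W^{1,2}_p(\bR^2)$ by density. Apply it to $\zeta(t/L)w$, where $\zeta\in C_0^\infty(\bR)$ equals $1$ near $0$, with $\theta=a^{11}/(\alpha\beta)$ for $t<T$ and $\theta=1$ afterwards. The cutoff produces an error $O(L^{1/p-1})$, which vanishes as $L\to\infty$.
\end{proof}

For a finite family of functions on $\Pi$ write $[f_k]=\|(\sum_k|f_k|^2)^{1/2}\|_{L_p(\Pi)}$. A set of operators on $L_p(\Pi)$ is \emph{$R$-bounded} with bound $N$ if $[T_kf_k]\le N[f_k]$ for all finite families $T_k$ from the set. This property is preserved by sums and products. We use three known results.

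\begin{enumerate}
\item[(a)] (Marcinkiewicz--Zygmund) A single bounded operator is $R$-bounded, with bound controlled by its norm.
\item[(b)] (Fefferman--Stein \cite{FS}) The one-dimensional maximal operators $\cM_t$ and $\cM_1$, acting in $t$ and in $x^1$, satisfy $[\cM f_k]\le N(p)[f_k]$.
\item[(c)] (Weis \cite{We}, \v Strkalj--Weis \cite{SW}) Let $\mathsf m$ be a smooth function on $\bR^n\setminus\{0\}$ with values in the bounded operators on $L_p(\Pi)$. Suppose that $\{|\xi|^{|\sigma|}D^\sigma\mathsf m(\xi):\xi\ne0,\ |\sigma|\le n\}$ is $R$-bounded with bound $N_0$. Then $\mathsf m$ is a Fourier multiplier on $L_p(\bR^n;L_p(\Pi))$ of norm at most $N(n,p)N_0$.
\end{enumerate}

\begin{lemma}\label{res}
The set $\{\mu G_\mu:\mu>0\}$ is $R$-bounded with bound $N(\delta,\kappa,p)$.
\end{lemma}

\begin{proof}
Let $\mu_k>0$. By positivity we may assume $f_k\ge0$. Put
$$
f_{k,n}=f_k1_{\{n\le\mu_kt<n+1\}},\qquad g_{k,n}=\partial_tG_0f_{k,n},
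$$
and extend $g_{k,n}$ by zero outside $\Pi$. The function $G_0f_{k,n}$ vanishes for $\mu_kt\le n$. If $n+j\le\mu_kt<n+j+1$ with $j\ge0$, then
$$
\mu_kG_{\mu_k}f_{k,n}\le e^{1-j}\mu_kG_0f_{k,n}=e^{1-j}\mu_k\int_{n/\mu_k}^tg_{k,n}(s,x^1)\,ds\le(j+1)e^{1-j}\cM_tg_{k,n}.
$$
Summing over $n$ and using the Cauchy--Schwarz inequality, we get $|\mu_kG_{\mu_k}f_k|^2\le N\sum_n|\cM_tg_{k,n}|^2$. By (b), (a) and Lemma \ref{strip},
\[
[\mu_kG_{\mu_k}f_k]\le N[g_{k,n}]\le N[f_{k,n}]=N[f_k].\qedhere
\]
\end{proof}

Let $d\ge2$, and let $j,l$ run from $2$ to $d$. For $\xi\in\bR^{d-1}$, let $\cG(\xi)f\in W^{1,2}_p(\Pi)$ be the solution of
\begin{equation}\label{four}
w_t-a^{11}D_1^2w-2ia^{1j}\xi^jD_1w+a^{jl}\xi^j\xi^lw=f,\qquad w(0,\cdot)=0.
\end{equation}
The operator on the left is a polynomial in $\xi$, so its inverse $\cG(\xi)$ depends smoothly on $\xi$.

\begin{lemma}\label{symb}
The sets $\{|\xi|^2\cG(\xi):\xi\ne0\}$ and $\{|\xi|D_1\cG(\xi):\xi\ne0\}$ are $R$-bounded with bound $N(d,\delta,\kappa,p)$.
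\end{lemma}

\begin{proof}
Let $f\in C_0^\infty(\Pi)$ and $w=\cG(\xi)f$. Near a point where $w\ne0$, write $w=\rho e^{i\varphi}$. Multiplying \eqref{four} by $e^{-i\varphi}$ and taking real parts gives
$$
\rho_t-a^{11}D_1^2\rho+\big(a^{11}(D_1\varphi)^2+2a^{1j}\xi^jD_1\varphi+a^{jl}\xi^j\xi^l\big)\rho\le|f|.
$$
The bracket is at least $\delta|\xi|^2$. The function $|w|-G_{\delta|\xi|^2}|f|$ vanishes at $t=0$ and at infinity, and $w\neq0$ wherever it is positive. By the maximum principle,
$$
|\cG(\xi)f|\le G_{\delta|\xi|^2}|f|.
$$
This extends to $f\in L_p(\Pi)$ by density. The first assertion now follows from Lemma \ref{res}.

Next let $w_k=\cG(\xi_k)f_k$. Move the terms of \eqref{four} that contain $\xi$ to the right. Lemma \ref{strip}, (a) and the first assertion give
$$
[D_1^2w_k]\le N[f_k]+N[|\xi_k|D_1w_k].
$$
For every $r>0$ we have the elementary inequality $|D_1w|\le Nr\cM_1D_1^2w+Nr^{-1}\cM_1w$. Taking $r=\ep/|\xi_k|$ and using (b), we obtain
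$$
[|\xi_k|D_1w_k]\le N\ep[D_1^2w_k]+N\ep^{-1}[|\xi_k|^2w_k].
$$
A small $\ep$ yields the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
We may assume that $u$ is supported in $\{0<t<T\}$. Let $f=P_0u$. Taking the Fourier transform in $x'$ gives $\widehat{\Delta_{x'}u}=\mathsf m\hat f$ with $\mathsf m(\xi)=|\xi|^2\cG(\xi)$. We have
$$
D_{\xi^j}\cG=\cG\,(2ia^{1j}D_1-2a^{jl}\xi^l)\,\cG.
$$
By induction, $|\xi|^{|\sigma|}D^\sigma\mathsf m$ is a finite sum of products whose factors are $|\xi|^2\cG$, $|\xi|D_1\cG$, entries of $a$, and bounded scalar functions of $\xi$. Hence Lemma \ref{symb} and (c) give $\|\Delta_{x'}u\|_p\le N\|f\|_p$.

The case $d=1$, applied for each fixed $x'$, gives
$$
\|u_t\|_p+\|D_1^2u\|_p\le N\|f\|_p+N\|DD_{x'}u\|_p.
$$
Finally, $\|DD_{x'}u\|_p\le\ep\|D_1^2u\|_p+N(\ep,d,p)\|\Delta_{x'}u\|_p$ for every $\ep>0$, by the Calder\'on--Zygmund inequality and a dilation in $x^1$. These three estimates prove the theorem.
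\end{proof}

\begin{proof}[Proof of Corollary \ref{abp}]
Let $p>\max\{3/2,2/(1+\kappa)\}$. By H\"older's inequality we may assume $p\le2$, so that $p\in I_\kappa$. Since $W^{1,2}_p(Q)$ embeds in $C(\bar Q)$, we may assume by approximation first that $u$ is smooth, and then that $a$ is smooth on $\bR^2$ with bounded derivatives. Let $f=1_Q(u_t-au_{xx})_+$ and $w=G_0f\ge0$, where the strip is now $(-1,0)\times\bR$. The maximum principle gives $u\le\sup_{\partial'Q}u_++w$. By the embedding and Lemma \ref{strip}, $\sup w\le N\|f\|_p$.

For $p\le3/2$ the inequality fails with $a=1$, because the heat kernel is not in $L_3$ near its pole. For $p\le2/(1+\kappa)$ it fails for some $a$ by \cite[Theorem 2.6 (ii)]{DL}.
\end{proof}

\section{Curved and moving layers}\label{s5}

Fix a unit vector $\nu$ and $h\in\cH_\gamma$, where $\gamma\le1/2$. Put
$$
\Psi(t,x)=(t,x+h(t,x)\nu),\qquad Uf=f\circ\Psi,\qquad J=1+\nu\cdot Dh.
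$$
The map $\Psi$ is a bijection of $\bR^{d+1}$ that changes parabolic distances by a factor between $1/2$ and $3/2$. Also $|J-1|\le\gamma$ and $\int J\,Uf\,dz=\int f\,dz$. In particular $U$ and $U^{-1}$ have norm at most $2$ in every $L_p$.

We write $\phi_r(t,x)=r^{-d-2}\phi(t/r^2,x/r)$ and $\omega(z)=(1+|z|)^{-d-4}$. The norm in $L_2(\bR^{d+1}\times(0,\infty),dz\,dr/r)$ is denoted by $\|\cdot\|_*$.

We need the $T(1)$ theorem for square functions of Christ and Journ\'e \cite{CJ}; see \cite{HMMM} for a setting that includes the parabolic metric. It says the following. Let $\Theta_r$ have kernels satisfying
\begin{equation}\label{ker}
\begin{gathered}
|k_r(z,z')|\le N_0\,\omega_r(z-z'),\\
|k_r(z,z')-k_r(z,z'')|\le N_0\big(|z'-z''|/r\big)^{1/2}\omega_r(z-z')\quad\text{for }|z'-z''|\le r.
\end{gathered}
\end{equation}
Suppose also that for every cylinder $Q$, with radius $\rho$,
\begin{equation}\label{carl}
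\int_0^\rho\int_Q|\Theta_r1|^2\,dz\,\frac{dr}r\le N_0^2|Q|.
\end{equation}
Then $\|\Theta_rF\|_*\le N(d)N_0\|F\|_2$.

\begin{lemma}\label{sq}
Let $\phi$ be a Schwartz function. Then
\begin{equation}\label{sup}
\|U(\phi_r*f)-\phi_r*Uf\|_\infty\le N\gamma\|f\|_\infty.
\end{equation}
If $\int\phi=0$, then also
\begin{equation}\label{sqf}
\|U(\phi_r*f)-\phi_r*Uf\|_*\le N\gamma^{1/2}\|f\|_2.
\end{equation}
Here $N$ depends only on $d$ and $\phi$.
\end{lemma}

\begin{proof}
The operator $L_rF=U(\phi_r*U^{-1}F)$ has kernel $\phi_r(\Psi z-\Psi z')J(z')$, which is bounded by $N\omega_r(z-z')$. Let $\Theta_r$ have kernel
$$
k_r(z,z')=\phi_r(\Psi z-\Psi z')-\phi_r(z-z'),
$$
and put $\eta=1/J-1$, so that $|\eta|\le2\gamma$. With $F=Uf$,
\begin{equation}\label{split}
U(\phi_r*f)-\phi_r*Uf=\Theta_rF-L_r(\eta F).
\end{equation}
The points $\Psi z-\Psi z'$ and $z-z'$ differ by a spatial vector of length at most $\gamma|z-z'|$. By the mean value theorem, $|k_r(z,z')|\le N\gamma\omega_r(z-z')$. This proves \eqref{sup}.

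For $|z'-z''|\le r$, each of the two terms of $k_r$ changes by at most $N(|z'-z''|/r)\omega_r(z-z')$ when $z'$ is replaced by $z''$. Taking the geometric mean with the previous bound gives \eqref{ker} with $N_0=N\gamma^{1/2}$.

Now let $\int\phi=0$. Plancherel's theorem gives $\|L_rF\|_*\le N\|F\|_2$. Also $L_r1=0$, and therefore $\Theta_r1=L_r\eta$. Given $Q$ of radius $\rho$, split $\eta=\eta_1+\eta_2$, where $\eta_1$ is the restriction of $\eta$ to the concentric cylinder of radius $2\rho$. Then $\|L_r\eta_1\|_*^2\le N\gamma^2|Q|$, and $|L_r\eta_2|\le N\gamma r/\rho$ on $Q$. Thus \eqref{carl} holds as well, and \eqref{sqf} follows from \eqref{split}.
\end{proof}

Let $S_{ij}=D_{ij}(\partial_t-\Delta)^{-1}$. These Fourier multipliers commute with parabolic dilations and are bounded in $L_p$ for $1<p<\infty$.

\begin{lemma}\label{comm}
For $p\in(1,\infty)$ there is $\sigma=\sigma(p)>0$ such that $\|US_{ij}f-S_{ij}Uf\|_p\le N(d,p)\gamma^\sigma\|f\|_p$.
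\end{lemma}

\begin{proof}
Write $S=S_{ij}$. The commutator is bounded in every $L_p$ uniformly in $\gamma$. By interpolation it suffices to treat $p=2$. Choose a real even function $\chi$ with $\hat\chi\in C_0^\infty(\bR^{d+1}\setminus\{0\})$ and $\int_0^\infty\hat\chi(r^2\tau,r\xi)^2\,dr/r=1$ for $(\tau,\xi)\neq0$. Let $\phi=S\chi$. Both $\chi$ and $\phi$ are Schwartz functions with zero integral, and
$$
\langle Sf,g\rangle=\int_0^\infty\langle\phi_r*f,\chi_r*g\rangle\frac{dr}r.
$$
Changing variables on both sides gives
$$
\langle J\,USf,Ug\rangle=\int_0^\infty\langle J\,U(\phi_r*f),U(\chi_r*g)\rangle\frac{dr}r.
$$
Replace $J$ by $1$ on both sides, and move $U$ inside the two convolutions by \eqref{sqf}. The total error is at most $N\gamma^{1/2}\|f\|_2\|g\|_2$. The left-hand side becomes $\langle USf,Ug\rangle$ and the right-hand side becomes $\langle SUf,Ug\rangle$. Since $U$ is invertible, the lemma follows.
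\end{proof}

\begin{theorem}\label{curved}
Let $p\in I_\kappa$. There are $\gamma_0,N>0$ depending only on $d,\delta,\kappa,p$ with the following property. Let $\bar a\in\cA_\kappa(\nu)$, $h\in\cH_{\gamma_0}$ and
$$
\bar P=-\partial_t+\bar a^{ij}\big(t,\nu\cdot x+h(t,x)\big)D_{ij}.
$$
Then $\bar P$ satisfies \eqref{est} on $W^{1,2}_p(\bR^{d+1})$ for all $\lambda\ge0$. If these hypotheses hold for two exponents $p_0,p_1$, then $\bar P-1$ maps $W^{1,2}_{p_0}\cap W^{1,2}_{p_1}$ onto $L_{p_0}\cap L_{p_1}$.
\end{theorem}

\begin{proof}
After a rotation, $\nu=e_1$. The set $(\partial_t-\Delta)C_0^\infty$ is dense in $L_p$, because an element of the dual space annihilating it is a polynomial, hence zero. So Theorem \ref{flat} implies
$$
\|\tilde g\|_p\le N\big\|\tilde g+(\delta_{ij}-\bar a^{ij}(t,x^1))S_{ij}\tilde g\big\|_p\quad\text{for all }\tilde g\in L_p.
$$
Let $u\in C_0^\infty$, $g=u_t-\Delta u$ and $\tilde g=U^{-1}g$. Apply $U$ inside both norms and use Lemma \ref{comm}. This gives
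$$
\|g\|_p\le N\big\|g+(\delta_{ij}-\bar a^{ij}(t,x^1+h))S_{ij}g\big\|_p+N\gamma_0^\sigma\|g\|_p=N\|\bar Pu\|_p+N\gamma_0^\sigma\|g\|_p.
$$
For small $\gamma_0$ we obtain \eqref{est} with $\lambda=0$.

For $\lambda>0$ we use Agmon's device of adding a variable. Apply the estimate just proved to the operator $\bar P+D_y^2$ and the function $u(t,x)\zeta(y/L)e^{i\sqrt\lambda y}$, where $0\neq\zeta\in C_0^\infty(\bR)$. Divide by $L^{1/p}$ and let $L\to\infty$. This bounds $\lambda u$, $D^2u$ and $u_t$. The bound for $\sqrt\lambda Du$ follows by interpolation.

Finally, join $\bar a$ linearly to $\diag(\bar a^{11},1,\dots,1)$, and then to the identity through $\diag((\bar a^{11})^\tau,1,\dots,1)$, $0\le\tau\le1$. This path is continuous in $L_\infty$ and stays in $\cA_\kappa(e_1)$; on its second part use $\alpha^\tau$ and $\beta^\tau$ in \eqref{prod}. The method of continuity in the intersection spaces gives the last assertion.
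\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

Fix $p_0<q<p<p_1$ in $I_\kappa$ with $1/p_0-1/p_1<1/(d+2)$. We take $\gamma\le1/2$ so small that Theorem \ref{curved} applies with $p_0$ and $p_1$. Decreasing $R_0$, we may assume that it is finite.

\begin{lemma}\label{dec}
Let Assumption \ref{ass} $(\kappa,\gamma)$ hold and $b^j=c=0$. Let $u\in C_0^\infty$ be supported in a cylinder of radius $\gamma R_0$, and put $F=|u_t|+|D^2u|$. For $Q=Q_r(z_0)$ and $\tilde Q=Q_{2r}(z_0)$ set
$$
E=(|Pu|^{p_0})_{\tilde Q}^{1/p_0}+\gamma^{1/p_0-1/q}(F^q)_{\tilde Q}^{1/q}.
$$
Then $F\le F_1+F_2$ in $Q$, where $F_1,F_2\ge0$ and, with $N=N(d,\delta,\kappa,p)$,
$$
(F_1^{p_0})_Q^{1/p_0}\le NE,\qquad(F_2^{p_1})_Q^{1/p_1}\le NE+N(F^{p_0})_{\tilde Q}^{1/p_0}.
$$
\end{lemma}

\begin{proof}
If $2r\ge R_0$, the support of $u$ has measure at most $N\gamma|Q|$. Then take $F_1=F$, $F_2=0$ and use H\"older's inequality.

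Let $2r<R_0$. By parabolic scaling we may assume $r=1$. Let $\bar P$ be the operator built from the $\nu,\bar a,h$ that correspond to $\tilde Q$. H\"older's inequality gives $\|\bar Pu\|_{L_{p_0}(\tilde Q)}\le NE$. By Theorem \ref{curved} there is $w\in W^{1,2}_{p_0}\cap W^{1,2}_{p_1}$ with
$$
\bar Pw-w=1_{\tilde Q}\bar Pu,\qquad\|w\|_{W^{1,2}_{p_0}}\le NE.
$$
Let $v=u-w-\ell(x)$, where the affine function $\ell$ is chosen so that $v$ and $Dv$ have mean zero in $\tilde Q$. Put $F_1=|w_t|+|D^2w|$ and $F_2=|v_t|+|D^2v|$.

We have $\bar Pv=-w$ in $\tilde Q$. Apply Theorem \ref{curved}, with $p_1$ and $\lambda=0$, to the product of $v$ and a cutoff function. Together with the Sobolev embedding this gives
$$
\|F_2\|_{L_{p_1}(Q)}\le N\big\||w|+|v|+|Dv|\big\|_{L_{p_1}(\tilde Q)}\le NE+N\|v\|_{W^{1,2}_{p_0}(\tilde Q)}.
$$
By the parabolic Poincar\'e inequality \cite[Lemma 5.4]{Kr07b}, the last norm is at most $N\|F_2\|_{L_{p_0}(\tilde Q)}$. It remains to note that $F_2\le F+F_1$.
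\end{proof}

\begin{lemma}\label{small}
If $\gamma=\gamma(d,\delta,\kappa,p)$ is small enough, then under the hypotheses of Lemma \ref{dec} we have $\|F\|_p\le N(d,\delta,\kappa,p)\|Pu\|_p$.
\end{lemma}

\begin{proof}
We use a level set argument of Caffarelli--Peral type \cite{CP}. Put
$$
H=(\bM F^{p_0})^{1/p_0},\qquad G=(\bM|Pu|^{p_0})^{1/p_0}+\gamma^{1/p_0-1/q}(\bM F^q)^{1/q}.
$$
Let $0<\ep<1<\Lambda$ and $s>0$. The set $O_s=\{H+G/\ep>s\}$ is open, has finite measure, and contains $\{F>\Lambda s\}$. Decompose it into maximal parabolic dyadic cubes $C$.

The parent of $C$ lies in a cylinder $Q$ with $|Q|\le N|C|$, and $Q$ contains a point outside $O_s$. For this cylinder $E\le\ep s$ and $(F^{p_0})_{\tilde Q}\le s^{p_0}$. In $Q\cap\{F>\Lambda s\}$ we have
$$
F^{p_0}\le(2F_1)^{p_0}+(\Lambda s)^{p_0-p_1}(2F_2)^{p_1}.
$$
Integrating over $C\cap\{F>\Lambda s\}$ and summing over $C$, we get from Lemma \ref{dec}
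$$
\int_{\{F>\Lambda s\}}F^{p_0}\,dz\le N(\ep^{p_0}+\Lambda^{p_0-p_1})s^{p_0}|O_s|.
$$
Multiply by $s^{p-p_0-1}$ and integrate in $s$. Since $\|H\|_p\le N\|F\|_p$, the result is
$$
\|F\|_p^p\le N(\ep^{p_0}\Lambda^{p-p_0}+\Lambda^{p-p_1})\big(\|F\|_p^p+\ep^{-p}\|G\|_p^p\big).
$$
Choose $\Lambda$ large and then $\ep$ small. By the maximal theorem,
$$
\|F\|_p\le N\|G\|_p\le N\|Pu\|_p+N\gamma^{1/p_0-1/q}\|F\|_p.
$$
The last term is absorbed when $\gamma$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the estimate for $T=\infty$.} Lemma \ref{small} and a partition of unity give, for $u\in W^{1,2}_p$,
$$
\|u_t\|_p+\|D^2u\|_p\le N\|Pu\|_p+N_1(\|Du\|_p+\|u\|_p),
$$
where $N_1$ may also depend on $K$ and $R_0$. The matrix $\diag(a,1)$ satisfies Assumption \ref{ass} $(\kappa,N(d)\gamma)$ in one more dimension. After decreasing $\gamma$, we can therefore apply this estimate to $P+D_y^2$ and $u(t,x)\zeta(y)e^{i\sqrt\lambda y}$. It follows that the left-hand side of \eqref{est} is at most
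$$
N\|Pu-\lambda u\|_p+N_1\big(\|Du\|_p+(1+\sqrt\lambda)\|u\|_p\big).
$$
This proves \eqref{est} for $\lambda\ge\lambda_0$, with a suitable $\lambda_0\geq1$.

\emph{Step 2: existence for $T=\infty$.} The segment from $a$ to the identity need not satisfy Assumption \ref{ass} with the same $\kappa$, so we mollify instead. Let $\phi\in C_0^\infty(Q_1(0))$ be nonnegative with unit integral, and of the form $\phi^0(t)\phi^1(x)$. Put $a_\ep=\phi_\ep*a$ for $\ep<R_0/2$. We claim that $a_\ep$ satisfies Assumption \ref{ass} $(\kappa,N\gamma)$ with radius $R_0/2$ and $N=N(d,\delta)$.

Given $Q=Q_r(z_0)$ with $r<R_0/2$, take the $\nu,\bar a,h$ that correspond to $Q_{2\max(r,\ep)}(z_0)$. Let $A(t,x)=\bar a(t,\nu\cdot x)$, and let $U$ be as in Section \ref{s5}, so that $UA=\bar a(t,\nu\cdot x+h)$. Then
$$
\big(|a_\ep-\phi_\ep*UA|\big)_Q\le N\gamma.
$$
This follows from Fubini's theorem if $r\ge\ep$, and the bound holds pointwise in $Q$ if $r<\ep$. By \eqref{sup} we may replace $\phi_\ep*UA$ here by $U(\phi_\ep*A)$. Finally, $\phi_\ep*A=\bar a_\ep(t,\nu\cdot x)$, and $\bar a_\ep\in\cA_\kappa(\nu)$ because $\phi$ is a product. The claim follows.

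Let $P_\ep$ be the operator $P$ with $a_\ep$ in place of $a$. After adjusting $\gamma$ and $\lambda_0$, Step 1 applies to $P_\ep$ uniformly in $\ep$. Since $a_\ep$ is uniformly continuous, $P_\ep-\lambda:W^{1,2}_p\to L_p$ is onto for large $\lambda$. The same is true between the closed subspaces of functions vanishing for $t<S$, for any given $S$. By the method of continuity in $\lambda$, both statements hold for all $\lambda\ge\lambda_0$.

The solutions of $P_\ep u_\ep-\lambda u_\ep=f$ are bounded in $W^{1,2}_p$, and $a_\ep\to a$ boundedly almost everywhere. So a weak limit $u$ of the $u_\ep$ solves \eqref{eq}. It is unique by Step 1, and it vanishes for $t<S$ if $f$ does.

\emph{Step 3: finite $T$.} Existence follows by extending $f$ by zero. Given $u\in W^{1,2}_p(\bR^{d+1}_T)$, extend it evenly across $t=T$. Let $w\in W^{1,2}_p(\bR^{d+1})$ solve $(P-\lambda)w=1_{\{t<T\}}(P-\lambda)u$. Then $(P-\lambda)(u-w)$ vanishes for $t<T$, and by Step 2 so does $u-w$. The estimate for $w$ thus gives \eqref{est} for $u$, and uniqueness follows.

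\emph{Step 4: assertion iii).} Its hypotheses are invariant under parabolic dilations, which turn any $\lambda>0$ into any other. The estimate for $\lambda=0$ follows by letting $\lambda\downarrow0$.
\end{proof}

\section{Optimality of the range of exponents}\label{s7}

The argument below is an infinitesimal form of the staircase construction used in \cite{AFS} and \cite{DL}.

\begin{proof}[Proof of Theorem \ref{sharp}]
We first show that for every $n\geq1$ there are $u_n\in C_0^\infty(\bR^2)$ and a Borel function $\theta_n:\bR^2\to[\kappa,\kappa^{-1}]$ with
\begin{equation}\label{bad}
\|D_1^2u_n\|_p>n\|\partial_tu_n-\theta_nD_1^2u_n\|_p.
\end{equation}
Suppose that this is false for some $n$. Let $C=(0,1)^2$ and define
\begin{align*}
W(X,Y)&=n^p\min_{\kappa\le\theta\le1/\kappa}|X-\theta Y|^p-|Y|^p,\\
V(X,Y)&=\inf_{u\in C_0^\infty(C)}\int_CW(X+u_t,Y+u_{xx})\,dx\,dt.
\end{align*}
Then $V\le W$, and $V$ is even and homogeneous of degree $p$. Our supposition gives $V(0,0)=0$.

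The function $V$ is convex in each variable. Indeed, let $A=\tau A_1+(1-\tau)A_2$, where $0<\tau<1$ and $A_1-A_2$ is parallel to an axis. Consider $u=\ep\zeta\varphi(t/\ep)$ or $u=\ep^2\zeta\varphi(x/\ep)$, with $\varphi$ smooth and periodic and $\zeta\in C_0^\infty(C)$ a cutoff. We can arrange that $A+(u_t,u_{xx})$ stays in a fixed bounded set, and equals $A_1$ and $A_2$ on open sets of measure arbitrarily close to $\tau$ and $1-\tau$. Fill these sets, up to a small remainder, with finitely many disjoint parabolically rescaled copies of $C$. On each copy add a rescaled competitor for $V(A_1)$ or $V(A_2)$, respectively. This gives $V(A)\le\tau V(A_1)+(1-\tau)V(A_2)$. Since $V(0,0)=0$, it also follows that $V>-\infty$ everywhere.

Let $\sigma=\pm1$. The convex functions $f(r)=V(r,\sigma)$ and $g(r)=V(1,\sigma r)$ satisfy $g(r)=r^pf(1/r)$ for $r>0$. Hence $f'(1-)+g'(1+)=pV(1,\sigma)$. Both functions are negative at $r=\sigma\kappa$, because $V\le W$. Their supporting lines at $r=1$ therefore give
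$$
0>f(\sigma\kappa)+g(\sigma\kappa)\ge\big(2-p(1-\sigma\kappa)\big)V(1,\sigma).
$$
Now $V(1,1)\le-1$. Also $V(1,0)=V(-1,0)\ge0$, so that $V(1,-1)\ge2V(1,0)-V(1,1)>0$. We conclude that $p(1-\kappa)<2<p(1+\kappa)$. This contradicts $p\notin I_\kappa$ and proves \eqref{bad}.

After parabolic dilations and translations, the $u_n$ have disjoint supports and $\|u_n\|_p\le n^{-1}\|D_1^2u_n\|_p$. Let $\theta=\theta_n$ on the support of $u_n$, and $\theta=1$ elsewhere. Put $w_n=u_n(t,x^1)\zeta(x')$ with a fixed nonzero $\zeta\in C_0^\infty(\bR^{d-1})$, omitting $\zeta$ if $d=1$. Then
$$
\|Pw_n-\lambda w_n\|_p\le N(\zeta,p)(1+\lambda)n^{-1}\|D_1^2w_n\|_p,
$$
which rules out \eqref{est}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} A. Agazzi, K. Astala, R. Ba\~nuelos, et al., Sharp higher integrability theory, Part I: The $L^p$-norm of the Beurling--Ahlfors transform, arXiv:2609.28311.

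\bibitem{As} K. Astala, Area distortion of quasiconformal mappings, \emph{Acta Math.} 173 (1994), 37--60.

\bibitem{AFS} K. Astala, D. Faraco, L. Sz\'ekelyhidi, Convex integration and the $L^p$ theory of elliptic equations, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 7 (2008), 1--50.

\bibitem{AIM} K. Astala, T. Iwaniec, G. Martin, Pucci's conjecture and the Alexandrov inequality for elliptic PDEs in the plane, \emph{J. Reine Angew. Math.} 591 (2006), 49--74.

\bibitem{BM} A. Baernstein, S. Montgomery-Smith, Some conjectures about integral means of $\partial f$ and $\bar\partial f$, in \emph{Complex Analysis and Differential Equations (Uppsala, 1997)}, 92--109.

\bibitem{BC} M. Bramanti, M. C. Cerutti, $W^{1,2}_p$ solvability for the Cauchy--Dirichlet problem for parabolic equations with VMO coefficients, \emph{Comm. Partial Differential Equations} 18 (1993), 1735--1763.

\bibitem{Bu} D. L. Burkholder, Sharp inequalities for martingales and stochastic integrals, \emph{Ast\'erisque} 157--158 (1988), 75--94.

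\bibitem{CP} L. A. Caffarelli, I. Peral, On $W^{1,p}$ estimates for elliptic equations in divergence form, \emph{Comm. Pure Appl. Math.} 51 (1998), 1--21.

\bibitem{CFL} F. Chiarenza, M. Frasca, P. Longo, $W^{2,p}$-solvability of the Dirichlet problem for nondivergence elliptic equations with VMO coefficients, \emph{Trans. Amer. Math. Soc.} 336 (1993), 841--853.

\bibitem{CJ} M. Christ, J.-L. Journ\'e, Polynomial growth estimates for multilinear singular integral operators, \emph{Acta Math.} 159 (1987), 51--80.

\bibitem{Do08} H. Dong, Parabolic equations with variably partially VMO coefficients, arXiv:0811.4124.

\bibitem{Do12} H. Dong, Solvability of second-order equations with hierarchically partially BMO coefficients, \emph{Trans. Amer. Math. Soc.} 364 (2012), 493--517.

\bibitem{Do20} H. Dong, Recent progress in the $L_p$ theory for elliptic and parabolic equations with discontinuous coefficients, arXiv:2006.03966.

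\bibitem{DL} H. Dong, Z. Li, On one-space dimensional parabolic equations with measurable coefficients: Sobolev estimates and the Alexandrov maximum principle, arXiv:2609.25568.

\bibitem{FS} C. Fefferman, E. M. Stein, Some maximal inequalities, \emph{Amer. J. Math.} 93 (1971), 107--115.

\bibitem{Gu} A. Guerra, Quasiconvexity of the Burkholder function on symmetric matrices, arXiv:2608.23388.

\bibitem{HMMM} S. Hofmann, D. Mitrea, M. Mitrea, A. J. Morris, $L^p$-square function estimates on spaces of homogeneous type and on uniformly rectifiable sets, \emph{Mem. Amer. Math. Soc.} 245 (2017), no. 1159.

\bibitem{KK1} D. Kim, N. V. Krylov, Elliptic differential equations with coefficients measurable with respect to one variable and VMO with respect to the others, \emph{SIAM J. Math. Anal.} 39 (2007), 489--506.

\bibitem{KK2} D. Kim, N. V. Krylov, Parabolic equations with measurable coefficients, \emph{Potential Anal.} 26 (2007), 345--361.

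\bibitem{Kr07a} N. V. Krylov, Parabolic and elliptic equations with VMO coefficients, \emph{Comm. Partial Differential Equations} 32 (2007), 453--475.

\bibitem{Kr07b} N. V. Krylov, Parabolic equations with VMO coefficients in Sobolev spaces with mixed norms, \emph{J. Funct. Anal.} 250 (2007), 521--558.

\bibitem{Kr09} N. V. Krylov, Second-order elliptic equations with variably partially VMO coefficients, \emph{J. Funct. Anal.} 257 (2009), 1695--1712.

\bibitem{Kr16} N. V. Krylov, On parabolic equations in one space dimension, \emph{Comm. Partial Differential Equations} 41 (2016), 644--664.

\bibitem{SW} \v Z. \v Strkalj, L. Weis, On operator-valued Fourier multiplier theorems, \emph{Trans. Amer. Math. Soc.} 359 (2007), 3529--3547.

\bibitem{Sv} V. \v Sver\'ak, New examples of quasiconvex functions, \emph{Arch. Rational Mech. Anal.} 119 (1992), 293--300.

\bibitem{Ts} K. Tso, On an Aleksandrov--Bakel'man type maximum principle for second-order parabolic equations, \emph{Comm. Partial Differential Equations} 10 (1985), 543--553.

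\bibitem{We} L. Weis, Operator-valued Fourier multiplier theorems and maximal $L_p$-regularity, \emph{Math. Ann.} 319 (2001), 735--758.

\end{thebibliography}

\end{document}
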